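\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\noindent{\Large\bfseries Prime orthogeodesics, half-turns and identities for complex representations}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Basmajian, Parlier and Tan attached an identity to each grading of the boundary of a surface, and proved it for hyperbolic metrics whose cone angles are at most $\pi$ divided by the grade. We show that these identities hold for every representation into $\SL_2(\C)$ at which the series is defined and converges absolutely. No discreteness or stability is assumed, and the representation need not be a deformation of a hyperbolic structure. For finite gradings, the set of such representations contains a complex neighborhood of every metric for which the identity was known to have content. It also contains cone surfaces whose angles are far above the original bound. The main ingredient is a descent argument using the half-turns of an orbifold.

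\section{Introduction}

Several identities in hyperbolic geometry express the length of a boundary curve as an infinite sum. In McShane's identity \cite{McShane}, extended to geodesic boundary by Mirzakhani \cite{Mirzakhani} and to cone points by Tan, Wong and Zhang \cite{TWZcone}, the sum runs over embedded pairs of pants. In Basmajian's identity \cite{Basmajian} it runs over all orthogeodesics. The terms are functions of traces, so they make sense for representations into $\SL_2(\C)$, and one can ask where the identity remains true. The best possible answer would be: wherever the series converges.

This answer is known for McShane's identity on the one-holed torus. Building on Bowditch's work \cite{Bowditch}, it was obtained by Akiyoshi, Miyachi and Sakuma \cite{AMS} for type-preserving representations and by Tan, Wong and Zhang \cite{TWZnec} in general. Their method rests on the Markoff equation, whose analogue for the four-holed sphere was studied by Maloni, Palesi and Tan \cite{MPT}. On general surfaces, the closest results come from analytic continuation. McShane's identity extends in this way to classical Schottky groups \cite{TWZschottky}. He \cite{He} proved that Basmajian's series converges absolutely at a Schottky group exactly when the limit set has dimension less than $1$, and that the identity holds on the path component of this locus containing the Fuchsian structures.

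We consider the family of identities found by Basmajian, Parlier and Tan \cite{BPT} (see \cite{Parlier} for a related family). Let $\Sigma$ be a surface with $n$ boundary components. A \emph{grading} $\vec k$ assigns a positive integer $k_\alpha$ to each component $\alpha$. A \emph{model surface} is a constant curvature orbifold in which each $\alpha$ is a cone point of angle $\pi/k_\alpha$. An oriented arc between boundary components is \emph{prime} if it is realized on the model by a geodesic with no cone point in its interior. We write $\OO'_{\vec k}(\alpha)$ for the set of primes leaving $\alpha$. The main theorem of \cite{BPT} is an identity, summed over primes, for the \emph{admissible} hyperbolic metrics: those in which each $\alpha$ is a geodesic, a cusp, or a cone point of angle at most $\pi/k_\alpha$.

Now let $\rho:\pi_1(\Sigma)\to\SL_2(\C)$ be any representation. For a prime $\mu$ from $\alpha$ to $\beta$, let $A$ and $B$ be the images of $\alpha^{k_\alpha}$ and $\mu*\beta^{k_\beta}*\mu^{-1}$, and write
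$$
\tr A=2a=2\cosh x,\qquad \tr B=2b,\qquad \tr AB=-2c=-2\cosh w .
$$
Here $\Re w\geq0$ and $x=k_\alpha\ell(\alpha)/2$, where $\ell(\alpha)$ is a complex length of $\rho(\alpha)$. The measure of $\mu$ is
\begin{equation}\label{eq:measure}
\lambda(\mu)=\log\left(e^{2x}\,\frac{b+\cosh(w-x)}{b+\cosh(w+x)}\right),
\qquad\text{or}\qquad
\lambda(\mu)=2\,\frac{b+ae^{-w}}{b+ac}\ \text{ if $\rho(\alpha)$ is parabolic,}
\end{equation}
with the principal logarithm. These expressions are well defined when $c\notin(-1,1)$ and $A$ and $B$ have no common fixed point. We call $\rho$ \emph{nondegenerate} if this is so for every prime.

We call $\alpha$ \emph{critical} if $a=0$. In \cite{BPT}, the terms leaving a non-parabolic $\alpha$, and $\ell(\alpha)$ itself, carry a common factor $\coth x$, so critical components contribute nothing. Accordingly, the \emph{graded series} of $\rho$ is the sum of $\lambda(\mu)$ over all primes leaving a non-critical component.

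\begin{theorem}\label{thm:main}
Let $\rho:\pi_1(\Sigma)\to\SL_2(\C)$ be nondegenerate. If its graded series converges absolutely, then every non-critical boundary component $\alpha$ satisfies
$$
\sum_{\mu\in\OO'_{\vec k}(\alpha)}\lambda(\mu)\equiv\ell(\alpha)\pmod{2\pi i}.
$$
If $\rho(\alpha)$ is parabolic, the sum is instead equal to $2/k_\alpha$.
\end{theorem}

The only hypothesis is thus that the series makes sense. In particular $\rho$ may be non-discrete or unfaithful, and may have accidental parabolics. Proposition \ref{prop:criterion} translates convergence into a summability condition on the traces $c$. The next two theorems show that the range of the identity has really grown.

\begin{theorem}\label{thm:open}
Let $X$ be an admissible metric which is not a model surface. Every representation close enough to the holonomy of $X$ is nondegenerate and has an absolutely convergent graded series.
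\end{theorem}

When $n\geq2$, one may take $X$ with a cone angle equal to $\pi/k_\alpha$ and cusps elsewhere, and then increase that angle. So the identity does not stop at the bound $\pi/k_\alpha$. In fact the grade imposes no such bound.

\begin{theorem}\label{thm:angles}
Let $n\geq2$, and let $\theta_1,\dots,\theta_{n-1}\in(0,\pi)$ be irrational multiples of $\pi$. For every grading there is a hyperbolic surface, with these cone angles and one geodesic boundary component, whose holonomy is nondegenerate and has an absolutely convergent graded series.
\end{theorem}

Infinite grades are also allowed in \cite{BPT}. Theorem \ref{thm:infinite} extends Theorem \ref{thm:main} to them, provided the components of infinite grade are loxodromic. When all grades are infinite, this removes both the Schottky and the connectedness hypotheses from He's identity.

\begin{corollary}\label{cor:basmajian}
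Suppose that $\rho$ is loxodromic on every boundary component, and choose $\Re\ell(\alpha)>0$. For an essential arc $\mu$, let $d_\mu$ be the complex distance between the axes at its two ends. If the series $\sum_\mu\log\coth^2(d_\mu/2)$ is defined and converges absolutely, then the terms leaving $\alpha$ sum to $\ell(\alpha)$ modulo $2\pi i$.
\end{corollary}

For a hyperbolic metric, the terms are lengths of disjoint intervals, and one shows that their complement has measure zero. For a complex representation this picture is lost. Moreover, a ray on the model can run for a very long time through a narrow corridor in which no prime ends, and convergence seems to say nothing about what $\rho$ does there. The way around this is that every cone point of the model is the center of a half-turn, so the passage through a corridor is a mirror image of an earlier part of the ray. We use this to show that almost every level set of a Lipschitz function on the sphere is crossed only at the gaps. Integrating over the levels gives the identity.

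\medskip
\noindent{\bf Organization.}
Section \ref{sec:setup} fixes notation. Section \ref{sec:rays} describes the images in $\Hyp^3$ of rays on the model. Section \ref{sec:abstract} proves an abstract identity, and Section \ref{sec:measures} computes its terms. Theorem \ref{thm:main} and its version for infinite grades are proved in Section \ref{sec:identities}. Theorems \ref{thm:open} and \ref{thm:angles} are proved in Section \ref{sec:further}.

\section{Basic setup and notation}\label{sec:setup}

\subsection{Basic setup}

The surface $\Sigma$ is compact, connected and oriented, of genus $g$, with $n\geq1$ boundary components. Each is oriented with the surface on its right. Grades are finite except in Section \ref{sec:infinite}. We always assume that a model exists, that is,
$$2-2g-\sum_\alpha\Big(1-\frac1{2k_\alpha}\Big)\leq0.$$
We write it as $M=E/G$, where $E$ is the hyperbolic or Euclidean plane. For a prime $\mu$, we let $\gamma_\mu$ be the closed curve $\alpha^{k_\alpha}*\mu*\beta^{k_\beta}*\mu^{-1}$.

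We quote two facts from \cite[Sections 4.3, 4.4 and 6.1]{BPT}. They are used only in Sections \ref{sec:infinite} and \ref{sec:further}.
\begin{itemize}
\item[(F1)] The set of primes does not depend on the choice of model.
\item[(F2)] On an admissible surface, a prime $\mu$ is realized by an orthogeodesic with no cone point in its interior. The curves $\alpha^{k_\alpha}$, $\beta^{k_\beta}$ and the closed geodesic $\gamma_\mu$ bound an isometrically immersed hyperbolic pair of pants, which collapses onto $\mu$ when both ends are critical. In particular $a,b\geq0$ and $c>1$, after changing the signs of $A$ and $B$ if necessary.
\end{itemize}

\subsection{Notation}

We use the unit ball model of $\Hyp^3$, with center $0$ and hyperbolic distance $d$. The Euclidean distance on the closed ball is written $|y-y'|$, and the boundary is the Riemann sphere. The attracting fixed point of a parabolic is its only fixed point.

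Recall that $A$ and $B$ have a common fixed point exactly when the quantity
\begin{equation}\label{eq:p}
a^2+b^2+c^2+2abc-1=\big(b+\cosh(w-x)\big)\big(b+\cosh(w+x)\big)
\end{equation}
vanishes. If $\rho$ is nondegenerate, then $A,B\neq\pm I$, and $AB$ is loxodromic or parabolic. We write $c_\mu$ for the value of $c$ at $\mu$. We set $e(\mu)=2$ if $\mu$ ends on a critical component, and $e(\mu)=1$ otherwise. Our working hypothesis on a non-critical $\alpha$ will be
\begin{equation}\tag{S}
\sum_{\mu\in\OO'_{\vec k}(\alpha)}|c_\mu|^{-e(\mu)}<\infty .
\end{equation}

\section{Rays, wedges and traps}\label{sec:rays}

In this section and the next we fix a nondegenerate $\rho$ and a non-critical component $\alpha$ satisfying (S).

\subsection{Prime directions}

A \emph{vertex} is a point of $E$ above a non-critical cone point. The vertices form a discrete set which meets every disk of some fixed radius $r_0$. Their stabilizers have even order, so each vertex is the center of a half-turn in $G$.

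Replace every vertex by its circle of directions, and let $U$ be the universal cover of the resulting surface. The group $\Gamma$ of all lifts of elements of $G$ acts properly and cocompactly on $U$, and we fix an invariant Riemannian metric. This group is the quotient of $\pi_1(\Sigma)$ by the relations $\beta^{2k_\beta}=1$ for $\beta$ critical. A matrix of trace zero squares to $-I$, so $\rho$ defines an action of $\Gamma$ on $\Hyp^3$.

We choose an equivariant map $f:U\to\Hyp^3$ as follows. In a relatively compact set of orbit representatives, send the points with trivial stabilizer to $0$, and send each of the finitely many others to a fixed point of its stabilizer. The map $f$ is coarsely Lipschitz. We will not need it to be continuous.

Each boundary line $P$ of $U$ covers a circle of directions and so carries a counterclockwise angle coordinate. Let $\tau_P\in\Gamma$ be the lift of the half-turn which translates $P$ by $+\pi$. If $P$ lies above $\beta$, then $\tau_P$ is conjugate to $\beta^{k_\beta}$. Fix a boundary line $O\cong\R$ above $\alpha$, lying over a vertex $o$. Then $\alpha$ acts on $O$ as translation by $\pi/k_\alpha$, and $\tau_O$ acts on $\Hyp^3$ as $A$.

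Each $\theta\in O$ determines a ray in $E$ starting at $o$. We call $\theta$ a \emph{prime direction} if this ray meets another vertex, and we call the distance $L(\theta)$ to the first such vertex its \emph{length}. Prime directions are countable and dense, and a bounded interval contains only finitely many of bounded length. Modulo $\pi/k_\alpha$ they are the initial directions of the primes leaving $\alpha$, and we use the same letters for both.

Let $P$ be the boundary line at which the lifted ray in a prime direction $\mu$ arrives, and let $B_\mu$ be the matrix by which $\tau_P$ acts. If the prime $\mu$ ends on a non-critical component, then $B_\mu=B$. Otherwise the ray passes through the critical point, and the first vertex is the image of $o$ under the half-turn about that point. In this case
$$B_\mu=BAB^{-1},\qquad B_\mu A=-(BA)^2,\qquad \tr B_\mu A=2-4c_\mu^2 .$$
In both cases $B_\mu A$ is loxodromic or parabolic, and (S) gives
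\begin{equation}\label{eq:sum}
\sum_{\mu\in J}|\tr B_\mu A|^{-1}<\infty\qquad\text{for every bounded interval } J\subset O.
\end{equation}
The \emph{gap} of $\mu$ is the pair of points
$$
z^-(\mu)=\text{attracting fixed point of }BA,\qquad
z^+(\mu)=\text{attracting fixed point of }B^{-1}A^{-1}.
$$
These points do not change if $B$ is replaced by $B_\mu$.

\subsection{Wedges}

If $\theta$ is not prime, its ray lifts to a path $r_\theta:[0,\infty)\to U$ starting at $\theta\in O$, parametrized by distance in $E$. If $\mu$ is prime, let $r_\mu^+$ and $r_\mu^-$ be the pointwise limits of $r_\theta$ as $\theta$ decreases, respectively increases, to $\mu$. They follow the ray of $\mu$ and turn through an angle $\pi$ around each vertex on it, clockwise for $r_\mu^+$ and counterclockwise for $r_\mu^-$. Put $F_\mu^\pm=f\circ r_\mu^\pm$. For $\theta$ not prime, put $F_\theta^\pm=F_\theta=f\circ r_\theta$.

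\begin{lemma}\label{lem:wedge}
There is a constant $K$ with the following properties.
\begin{enumerate}
\item If $|s-t|\leq1$, then $d(F_\theta^\pm(s),F_\theta^\pm(t))\leq K$.
\item If $\mu$ is prime, then $B_\mu$ moves $F_\mu^\pm(L(\mu))$ by at most $K$.
\item Suppose that $0<\nu-\mu\leq\pi$ and that no prime direction in $(\mu,\nu)$ has length less than $T$. For each $t\leq T$, the points $F_\mu^+(t)$, $F_\nu^-(t)$ and $F_\theta^\pm(t)$, $\mu<\theta<\nu$, are within $K$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
A straight segment of bounded length in $E$ passes near boundedly many vertices, and subtends an angle at most $\pi$ at each. If it misses the vertices, its lifts to $U$ therefore have bounded length. This gives (1), after passing to limits in $U$ and applying $f$. Item (2) holds because $\tau_P$ moves the points of $P$ a bounded distance.

For (3), consider the open sector of radius $T$ between $\mu$ and $\nu$. It is convex and contains no vertex, so it contains no disk of radius $r_0$. Its outer arc thus has bounded length. The sector lifts to $U$ together with the rays inside it, and for $t<T$ the positions of two such rays at time $t$ are joined by a lifted chord of bounded length. The remaining cases are limits of these.
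\end{proof}

The next lemma is where the half-turns enter. For $m\geq1$, let $W_m^-=B_\mu AB_\mu\cdots$ be the alternating product with $m$ factors. Let $W_m^+=B_\mu^{-1}A^{-1}B_\mu^{-1}\cdots$ be the same product with each factor inverted, and let $W_0^\pm=I$.

\begin{lemma}\label{lem:fold}
Let $\mu$ be a prime direction of length $L$. For $mL<t<(m+1)L$,
$$F_\mu^\pm(t)=W_m^\pm F_\mu^\pm(t'),\qquad\text{where } t'=\operatorname{dist}(t,2L\Z)\in(0,L).$$
In particular $F_\mu^\pm(t)\to z^\pm(\mu)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The half-turn about a vertex on the ray preserves the line containing it, so the vertices occur exactly at the times $mL$. Let $P_m$ be the boundary line which $r_\mu^-$ meets at time $mL$, so that $P_0=O$ and $P_1=P$. The piece of $r_\mu^-$ just after $P_m$ is the image under $\tau_{P_m}$ of the piece just before it, run backwards. Inductively, $P_m$ is the image of $P$ (for $m$ odd) or of $O$ (for $m$ even) under the alternating product $\tau_P\tau_O\cdots$ with $m-1$ factors. The formula follows. For $r_\mu^+$, every $\tau$ is replaced by its inverse.
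\end{proof}

\subsection{Traps}

We now attach to each long prime a small ball, which is essentially a neighborhood of the isometric spheres of $B_\mu^{\pm1}$. Complements are taken in the closed unit ball. For a set $D$, we write $D(R)$ for the union of $D$ with the points at hyperbolic distance at most $R$ from it.

\begin{lemma}\label{lem:trap}
Let $J\subset O$ be bounded. There is a constant $C$ such that all but finitely many prime directions $\mu\in J$ have a \emph{trap} $D=D_\mu$. This is the part of the closed unit ball within Euclidean distance $\delta\leq C/|\tr B_\mu A|$ of a point of the sphere, and it satisfies
\begin{equation}\label{eq:pingpong}
B_\mu^{\pm1}(D^c)\subset D,\qquad A^{\pm1}(D)\subset D^c .
\end{equation}
Moreover $z^\pm(\mu)\in D$, and $F_\mu^\pm(mL(\mu))\in D(3K)$ for all $m\geq1$.
\end{lemma}

\begin{proof}
In this proof we write $B$ for $B_\mu$ and put $\epsilon=\|B\|^{-1}$, with the operator norm. Then $\epsilon\leq2\|A\|/|\tr BA|$, and by \eqref{eq:sum} we may assume $|\tr BA|$ to be as large as we like.

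Let $u^\pm$ be the radial projections of $B^{\pm1}0$ to the sphere. Since $e^{-d(0,B0)}=\epsilon^2$, the standard distortion formula for M\"obius maps gives, for $y$ in the closed ball,
\begin{equation}\label{eq:distortion}
|By-B0|\,|y-B^{-1}0|\leq1-|B0|^2\leq4\epsilon^2,\qquad |B^{\pm1}0-u^\pm|\leq2\epsilon^2 .
\end{equation}
The first inequality also holds with $B$ and $B^{-1}$ exchanged.

Write $B=Q_1\operatorname{diag}(\epsilon^{-1},\epsilon)Q_2$ with $Q_1,Q_2\in\mathrm{SU}(2)$. The first column $v^+$ of $Q_1$ represents $u^+$, and the second column $v^-$ of $Q_2^{-1}$ represents $u^-$. For a fixed matrix $Z$ we have
$$\tr ZB=\epsilon^{-1}\det(Zv^+,v^-)+O(\epsilon).$$
The determinant of two unit vectors has modulus half the distance between the points they represent. Taking $Z=I$, and noting that $\tr B$ takes finitely many values, we get $|u^+-u^-|=O(\epsilon)$. Taking $Z=A$, we get $|Au^+-u^-|\geq C_1^{-1}\epsilon\,|\tr BA|$ for a constant $C_1$.

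Let $D$ have center $u^+$ and radius $C_2\epsilon$, where the constant $C_2$ is so large that $D$ contains all points within $2\epsilon$ of $B0$ or $B^{-1}0$. The first inclusion in \eqref{eq:pingpong} follows from \eqref{eq:distortion}. The set $A(D)$ lies within $O(\epsilon)$ of $Au^+$, so it misses $D$ when $|\tr BA|$ is large. This gives the second inclusion.

By \eqref{eq:pingpong}, the words $W_m^\pm$ map $D$ into $D$ for $m$ even, and $D^c$ into $D$ for $m$ odd. In particular $z^\pm(\mu)\in D$. One of the points $F_\mu^\pm(L)$ and $BF_\mu^\pm(L)$ lies in $D$, so $F_\mu^\pm(L)\in D(K)$. The points $F_\mu^\pm(0)$, $\mu\in J$, form a bounded subset of $\Hyp^3$, so we may assume that they lie outside $D$. Finally, by Lemmas \ref{lem:wedge} and \ref{lem:fold}, the point $F_\mu^\pm(mL)$ is within $2K$ of $W_{m-1}^\pm F_\mu^\pm(L)$ for $m$ odd, and of $W_{m-1}^\pm F_\mu^\pm(0)$ for $m$ even.
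\end{proof}

\section{Proof of the abstract identity}\label{sec:abstract}

The abstract identity says that, as the direction turns, the endpoint of the ray moves only by jumping across gaps.

\begin{theorem}\label{thm:abstract}
Let $\psi$ be a real Lipschitz function on the sphere, and let $\mu<\nu$ be prime directions with $\nu-\mu\leq\pi$. Then
$$
\psi(z^-(\nu))-\psi(z^+(\mu))=\sum_{\mu<\eta<\nu}\Big(\psi(z^+(\eta))-\psi(z^-(\eta))\Big),
$$
where the sum is over prime directions and converges absolutely.
\end{theorem}

\subsection{Generic levels}

Extend $\psi$ to a Lipschitz function on the closed ball, and consider the prime directions $\eta$ in $J=[\mu,\nu]$. A hyperbolic ball of radius $R$ about $y$ has Euclidean diameter at most $C_R(1-|y|)$. Hence, for fixed $R$, the three connected sets $A^jD_\eta(R)$, $j\in\{-1,0,1\}$, have diameter $O(|\tr B_\eta A|^{-1})$. Their images under $\psi$ are intervals whose total length is finite, by \eqref{eq:sum}. By the Borel--Cantelli lemma, almost every $s\in\R$ has the following two properties:
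\begin{itemize}
\item $s$ differs from all the values $\psi(z^\pm(\eta))$;
\item for each $R$, the function $\psi$ takes the value $s$ on only finitely many of the sets $A^jD_\eta(R)$.
\end{itemize}
We call such a level $s$ \emph{generic}. Give a point $y$ the \emph{color} $\chi_s(y)=1$ if $\psi(y)>s$, and $\chi_s(y)=0$ otherwise.

\begin{proposition}\label{prop:colors}
For every generic $s$,
$$
\chi_s(z^-(\nu))-\chi_s(z^+(\mu))=\sum_{\mu<\eta<\nu}\Big(\chi_s(z^+(\eta))-\chi_s(z^-(\eta))\Big),
$$
and only finitely many terms are non-zero.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:abstract}, given the proposition]
Integrate over $s$. The function $s\mapsto\chi_s(y)-\chi_s(y')$ has integral $\psi(y)-\psi(y')$ and $L^1$ norm $|\psi(y)-\psi(y')|$. Both points of a gap lie in its trap, so the $L^1$ norms of the terms are summable, and we may integrate term by term.
\end{proof}

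\subsection{The descent}

\begin{proof}[Proof of Proposition \ref{prop:colors}]
Call $\eta$ \emph{quiet} if it has a trap and the color is constant on each of the three sets $A^jD_\eta(4K)$. The color of $D_\eta(4K)$ is then called the color of $\eta$. All but finitely many $\eta$ are quiet, and quiet directions contribute nothing to the sum.

Let $\Delta(\mu,\nu)$ be the left side minus the right side. It is additive: $\Delta(\mu,\nu)=\Delta(\mu,\eta)+\Delta(\eta,\nu)$ for every prime direction $\eta\in(\mu,\nu)$. Suppose that $\Delta(\mu,\nu)\neq0$. Split the interval at a shortest prime direction in its interior, keep a part on which $\Delta\neq0$, and repeat. We obtain nested intervals $(\mu_j,\nu_j)$. Let $T_j$ be the length of a shortest prime direction in $(\mu_j,\nu_j)$. The sequence $T_j$ is non-decreasing and tends to infinity.

For large $j$, every prime direction in $(\mu_j,\nu_j)$ is quiet, so $z^+(\mu_j)$ and $z^-(\nu_j)$ have different colors. From then on, each new direction replaces the endpoint which has its own color. So these two colors are eventually independent of $j$.

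\medskip
\noindent{\it Claim 1: Both endpoints change infinitely often.}

Suppose that $\mu_j=\mu'$ for all large $j$; the other case is symmetric. Then $\nu_{j+1}$ has length $T_j$. By Lemmas \ref{lem:wedge} and \ref{lem:trap}, both $F_{\mu'}^+(T_j)$ and $z^-(\nu_{j+1})$ lie in $D_{\nu_{j+1}}(4K)$. The diameter of this set tends to zero, and $F_{\mu'}^+(T_j)\to z^+(\mu')$. Hence $z^-(\nu_j)\to z^+(\mu')$. Since $\psi(z^+(\mu'))\neq s$, these points eventually have the same color, a contradiction.

\medskip
By Claim 1 there is a direction $\theta$ in all the open intervals $(\mu_j,\nu_j)$. It is not prime, since $T_j\to\infty$. Put $F=F_\theta$. After discarding finitely many intervals, we may assume that every endpoint is quiet and was produced by a splitting, that all left endpoints have one color, and that all right endpoints have the other. Let $T_0$ be the larger of the lengths of the first two endpoints.

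Let $\eta$ be a left endpoint and $\eta'$ the one that replaces it. Lemma \ref{lem:wedge}, applied to the interval which $\eta'$ splits, gives
\begin{equation}\label{eq:follow}
d(F(t),F_\eta^+(t))\leq K\qquad\text{for }0\leq t\leq L(\eta').
\end{equation}
The same holds for right endpoints, with $F_\eta^-$. In particular $F(L(\eta))\in D_\eta(4K)$ has the color of $\eta$, for every endpoint $\eta$.

Call a compact interval of times \emph{monochrome} if the color of $F$ is constant on it.

\medskip
\noindent{\it Claim 2: If $I$ is monochrome and $\min I\geq T_0$, there is a monochrome interval of the same length in $[0,\min I)$.}

By symmetry, suppose that the color of $I$ differs from that of the left endpoints. Choose successive left endpoints $\eta,\eta'$ with $L:=L(\eta)\leq\min I<L(\eta')$. The point $F(L(\eta'))$ has the wrong color, so $I\subset[L,L(\eta'))$ and \eqref{eq:follow} applies on $I$.

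As $F(I)$ misses $D_\eta(4K)$, the set $F_\eta^+(I)$ misses $D_\eta(3K)$. By Lemma \ref{lem:trap}, $I$ contains no multiple of $L$, so $I\subset(mL,(m+1)L)$ for some $m\geq1$. The map $t\mapsto t'$ of Lemma \ref{lem:fold} carries $I$ isometrically to an interval $I'\subset(0,L)$, and
$$F_\eta^+(I')\subset(W_m^+)^{-1}(D_\eta^c).$$
The word $(W_m^+)^{-1}=\cdots B_\eta AB_\eta$ has $m$ factors. By \eqref{eq:pingpong}, it maps $D_\eta^c$ into $D_\eta$ if $m$ is odd, and into $AD_\eta$ if $m$ is even. Using \eqref{eq:follow} again, $F(I')$ lies in $D_\eta(K)$ or in $AD_\eta(K)$. Since $\eta$ is quiet, $I'$ is monochrome. This proves the claim.

\medskip
Now take a monochrome interval of positive length. Each application of Claim 2 moves it to the left by at least its length, so after finitely many steps it starts before $T_0$. There is a time $T_*$ such that $F$ takes both colors on $[T_0,T_*]$, and a monochrome interval starting before $T_0$ lies in $[0,T_*]$. Thus every monochrome interval has length at most $T_*$.

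On the other hand, let $N>T_*$ be an integer. For every endpoint $\eta$, the set $D_\eta((N+4)K)$ contains $F([L(\eta),L(\eta)+N])$. Since $s$ is generic, the color is constant on this set for all but finitely many $\eta$. We have found a monochrome interval of length $N$, a contradiction.
\end{proof}

\section{Computations of the measures}\label{sec:measures}

\subsection{Gaps}

If $\rho(\alpha)$ is not parabolic, we conjugate so that $\rho(\alpha)=\operatorname{diag}(e^{\ell(\alpha)/2},e^{-\ell(\alpha)/2})$. If it is parabolic, we conjugate so that it acts by $z\mapsto z+2/k_\alpha$.

\begin{proposition}\label{prop:gap}
In the first case, $z^\pm(\mu)\in\C^*$ and $z^+(\mu)/z^-(\mu)=e^{\lambda(\mu)}$. In the second case, $z^\pm(\mu)\in\C$ and $z^+(\mu)-z^-(\mu)=\lambda(\mu)$.
\end{proposition}

\begin{proof}
The gap avoids the fixed points of $A$, because $A$ and $B$ have no common fixed point. Let $(u,v)$ be the second row of $B$, so that $u\neq0$. The vector $(z^-,1)$ is an eigenvector of $BA$ with eigenvalue $-e^w$. The vector $(z^+,1)$ is an eigenvector of $AB$ with eigenvalue $-e^{-w}$.

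If $A=\operatorname{diag}(e^x,e^{-x})$, the second rows of these two equations read
$$ue^xz^-+ve^{-x}=-e^w,\qquad ue^{-x}z^++ve^{-x}=-e^{-w}.$$
The traces of $B$ and $BA$ give $v\sinh x=be^x+\cosh w$. Therefore
$$(e^{\pm w}+ve^{-x})\sinh x=b+\cosh(w\pm x),$$
and the first formula follows.

In the parabolic case neither side changes when $A$ is replaced by $-A$, so we may take $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. Then $u=-(b+c)$, and the equations are $uz^-+2u+v=-e^w$ and $uz^++v=-e^{-w}$. Hence $z^+-z^-=2-2\sinh w/(b+c)=\lambda(\mu)$.
\end{proof}

The function $\lambda$ is the gap function of \cite{Mirzakhani,TWZcone}, applied to an immersed pair of pants. For a hyperbolic metric it satisfies
$$\sinh\Big(x-\frac{\lambda}{2}\Big)=\frac{\sinh x\sinh w}{\sqrt{a^2+b^2+c^2+2abc-1}},$$
which is the equation for the measure in \cite[Section 6.1]{BPT}.

\subsection{Convergence}

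Put $q=e^{-w}$, so that $0<|q|\leq1$, and
\begin{equation}\label{eq:H}
H(\mu)=\frac{b+aq}{b+\cosh(w+x)} .
\end{equation}
A direct computation gives $e^{\lambda(\mu)}=1+(e^{2x}-1)H(\mu)$, or $\lambda(\mu)=2H(\mu)$ in the parabolic case. In the first case $e^{2x}\neq1$, since $A\neq\pm I$. So the series of $\lambda$ and of $H$ converge absolutely together.

\begin{proposition}\label{prop:criterion}
Let $\rho$ be nondegenerate. If a non-critical $\alpha$ satisfies (S), then $\sum_{\mu\in\OO'_{\vec k}(\alpha)}|\lambda(\mu)|<\infty$. Conversely, if the graded series converges absolutely, then every non-critical $\alpha$ satisfies (S).
\end{proposition}

\begin{proof}
Consider the primes from a non-critical $\alpha$ to a fixed $\beta$. As $q\to0$ we have $2c\sim1/q$. We also have $H\sim2e^{-x}bq$ if $b\neq0$, and $H\sim2e^{-x}aq^2$ if $b=0$. This proves the first statement. For the second, it remains to show that convergence forces $q\to0$.

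Suppose that $q\to q_0\neq0$ along a sequence of distinct primes. The denominator in \eqref{eq:H} stays bounded and $H\to0$, so $b+aq_0=0$. In particular $\beta$ is not critical, and the reversed primes also belong to the graded series. They have the same values of $q$, so $a+bq_0=0$ as well. Hence $q_0=\pm1$ and $b=-aq_0$. But then \eqref{eq:H} simplifies to
$$H=\frac{2aq}{qe^{-x}-q_0e^x},$$
which does not tend to zero.
\end{proof}

\section{The identities}\label{sec:identities}

\subsection{The general identity}

By Proposition \ref{prop:criterion}, Theorem \ref{thm:main} follows from the next statement, which involves only the primes leaving one component.

\begin{theorem}\label{thm:one}
Let $\rho$ be nondegenerate, and let $\alpha$ be a non-critical component satisfying (S). Then the conclusion of Theorem \ref{thm:main} holds for $\alpha$.
\end{theorem}

\begin{proof}
Fix a prime direction $\mu_0$ and put $\mu_*=\mu_0+\pi/k_\alpha$. The primes leaving $\alpha$ correspond to the prime directions in $[\mu_0,\mu_*)$, and $z^-(\mu_*)=\rho(\alpha)z^-(\mu_0)$.

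Suppose first that $\rho(\alpha)$ is not parabolic. For each $N$, the function $\psi=\max(-N,\min(N,\log|z|))$ is Lipschitz on the sphere, and it changes by at most $|\lambda(\eta)|$ across the gap of $\eta$. By Theorem \ref{thm:abstract}, the values $\psi(z^\pm(\eta))$, $\mu_0\leq\eta\leq\mu_*$, are bounded independently of $N$. So all these gaps lie in a compact annulus in $\C^*$. Applying Theorem \ref{thm:abstract} to Lipschitz functions equal to $\Re z$ and $\Im z$ on the annulus, we get
\begin{equation}\label{eq:additive}
z^-(\nu)-z^+(\mu)=\sum_{\mu<\eta<\nu}\big(z^+(\eta)-z^-(\eta)\big)
\end{equation}
for all prime directions $\mu<\nu$ in $[\mu_0,\mu_*]$.

Now choose prime directions $\mu_0<\mu_1<\dots<\mu_m=\mu_*$. We have
$$
e^{\ell(\alpha)}=\frac{z^-(\mu_m)}{z^-(\mu_0)}=\prod_{j<m}e^{\lambda(\mu_j)}\ \prod_{j<m}\frac{z^-(\mu_{j+1})}{z^+(\mu_j)} .
$$
By \eqref{eq:additive}, the sum $\sum_j|z^-(\mu_{j+1})/z^+(\mu_j)-1|$ is at most a constant times the sum of $|\lambda(\eta)|$ over the directions that were not chosen. As the chosen set exhausts the prime directions, the second product tends to $1$. This is the identity.

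If $\rho(\alpha)$ is parabolic, the functions $\psi=\min(N,|z|)$ show in the same way that the gaps lie in a bounded subset of $\C$. So \eqref{eq:additive} holds again, and the case $(\mu,\nu)=(\mu_0,\mu_*)$ is the identity.
\end{proof}

\subsection{Infinite grades}\label{sec:infinite}

Now allow some grades to be infinite. The model has cusps at the corresponding components, and we assume that it is hyperbolic. We assume that $\rho$ is loxodromic on these components, choose $\Re\ell>0$ there, and regard them as non-critical. Let $\vec k^N$ be obtained from $\vec k$ by replacing every infinite grade with $N$.

Let $\mu$ be a prime with an end of infinite grade. Compute $a,b,c$ for $\vec k^N$. Divide $c$ by $a$ if $k_\alpha=\infty$, and by $b$ if $k_\beta=\infty$, and call the result $\hat c_N$. If $k_\alpha=\infty$, then $A/a=I+\tanh(x)\Theta$ for a traceless matrix $\Theta$ independent of $N$, and similarly for $B$. It follows that $\hat c_N$ has a limit $\hat c$, and that
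\begin{equation}\label{eq:chat}
\hat c_N-\hat c=o(1)(1+|\hat c|)\qquad\text{uniformly in }\mu .
\end{equation}
For these primes, nondegeneracy means that $\hat c\neq0$ and that $A$ and $B$ have no common fixed point. The latter condition does not depend on $N$. As in \cite{BPT}, the measure is the limit of the measures for finite grades. By \eqref{eq:H} it is given by
$$
e^{\lambda(\mu)}=
\begin{cases}
1+(e^{2x}-1)/(1+e^x\hat c)&\text{if }k_\alpha<\infty=k_\beta,\\
1+2b/\hat c+1/\hat c^{\,2}&\text{if }k_\beta<\infty=k_\alpha,\\
1+2/\hat c&\text{if }k_\alpha=k_\beta=\infty.
\end{cases}
$$
If $\rho(\alpha)$ is parabolic, the first line is replaced by $\lambda(\mu)=2/(1+a\hat c)$.

\begin{theorem}\label{thm:infinite}
Theorem \ref{thm:main} holds for these gradings and representations.
\end{theorem}

\begin{proof}
The model for $\vec k$ is admissible for $\vec k^N$, so by (F2) every $\vec k^N$-prime is a $\vec k$-prime. Conversely, a model for $\vec k^N$ with $N$ large is obtained by a small deformation which opens the cusps into cone points. A given geodesic arc with no cone point in its interior survives such a deformation. By (F1), every $\vec k$-prime is therefore a $\vec k^N$-prime for all large $N$.

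Suppose that the graded series converges absolutely. Primes with both ends of finite grade are covered by the proof of Proposition \ref{prop:criterion}, and their terms do not depend on $N$. For the other primes we claim that $\hat c\to\infty$. This is clear in the first and third lines above, and in the second line when $b=0$. When $b\neq0$, it follows by applying the first line to the reversed primes. Hence $\sum|\hat c|^{-e(\mu)}<\infty$, where the sum is over those primes of the graded series which have an end of infinite grade. In particular $|\hat c|$ is bounded below.

By \eqref{eq:chat}, $\hat c_N/\hat c\to1$ uniformly, and so $|c|\to\infty$ uniformly on these primes. Thus, for large $N$, the representation $\rho$ is nondegenerate for $\vec k^N$ and satisfies (S), and Theorem \ref{thm:one} applies. By \eqref{eq:H}, the terms for $\vec k^N$ are bounded by $C|\hat c|^{-e(\mu)}$ outside a finite set of primes, where $C$ and the finite set do not depend on $N$. We conclude by dominated convergence in the identity $\prod e^{\lambda(\mu)}=e^{\ell(\alpha)}$, or in the sum itself when $\rho(\alpha)$ is parabolic.
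\end{proof}

When all grades are infinite, every essential arc is prime and $\hat c=\cosh d_\mu-1$. So $e^{\lambda(\mu)}=\coth^2(d_\mu/2)$, and nondegeneracy says precisely that $\cosh d_\mu\neq\pm1$. This proves Corollary \ref{cor:basmajian}.

\section{Further properties of the identities}\label{sec:further}

We return to finite gradings and show that the series converges on the sets described in the introduction. We use the following form of the local-to-global principle \cite[Chapter 5]{GH}. There is a constant $C_0$ such that, if points $y_j\in\Hyp^3$ satisfy
\begin{equation}\label{eq:local}
d(y_j,y_{j+1})\geq\Lambda>\omega+C_0,\qquad d(y_{j-1},y_{j+1})\geq d(y_{j-1},y_j)+d(y_j,y_{j+1})-\omega ,
\end{equation}
then $d(y_0,y_m)\geq m(\Lambda-\omega-C_0)$.

In this section every cone point counts as a vertex, so $\Gamma=\pi_1(\Sigma)$. Fix a compact set $\Omega\subset U$ whose translates cover $U$. For a prime $\mu$ of length $L$, choose $h_t\in\Gamma$ with $r_\mu^-(t)\in h_t\Omega$ for $0<t\leq2L$. Extend this to $t\in\R$ by $h_{t+2L}=\gamma h_t$, where $\gamma=\tau_P\tau_O$ represents $\gamma_\mu$. By the proofs of Lemmas \ref{lem:wedge} and \ref{lem:fold}, the path $t\mapsto h_t$ is coarsely Lipschitz, and its image in $E$ stays a bounded distance from a unit speed line. The constants do not depend on $\mu$.

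The translation length of $\rho(\gamma_\mu)$ is $2\Re w$. The number of primes of length at most $R$ is $O(e^R)$ for a hyperbolic model and $O(R^2)$ for a Euclidean one. So (S) holds for every $\alpha$ as soon as
\begin{equation}\label{eq:growth}
\Re w\geq\kappa'L(\mu)\qquad\text{for all primes }\mu,
\end{equation}
with $\kappa'>1$ in the hyperbolic case or $\kappa'>0$ in the Euclidean case.

\subsection{Deforming admissible metrics}

We first choose a model adapted to $X$ by means of Ahlfors' form of the Schwarz lemma \cite{Ahlfors}. A similar use of this lemma appears in \cite{DT}.

\begin{lemma}\label{lem:schwarz}
Let $X$ be admissible and not a model surface. There are a model $M$ and a $(1/\kappa)$-Lipschitz map $X\to M$ respecting the markings, where $\kappa>0$. If $M$ is hyperbolic, then $\kappa>1$.
\end{lemma}

\begin{proof}
Attach funnels to the boundary geodesics of $X$. Complete the result to a closed Riemann surface $S$ by filling in the cusps and cone points, and by gluing a disk, with a marked center, to each funnel. Let $M$ be a model in the conformal class of $S$, with cone points at the filled points and the centers.

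Let $u=ds_M/ds_X$, extended by zero to the disks. It tends to zero at the cusps, at the ends of the funnels, and at the cone points of angle less than $\pi/k_\alpha$. At the other cone points it is smooth and positive in orbifold charts. So $u$ is continuous on $S$ and vanishes somewhere. Put $1/\kappa=\max u$.

If $M$ is hyperbolic, the curvature equations give $\Delta_X\log u=u^2-1$ where $u>0$, and so $\max u\leq1$. Since $u^2-1\geq2\log u$, equality would force $u\equiv1$ by the strong maximum principle. This is impossible.
\end{proof}

The rest of the argument follows the usual proof that stability is an open condition, as in \cite{Minsky}.

\begin{proof}[Proof of Theorem \ref{thm:open}]
By (F1) we may use the model of Lemma \ref{lem:schwarz}. Let $Y$ be the metric completion of the universal cover of the non-singular part of $X$. It is a CAT$(-1)$ space \cite{BH}. It has an equivariant $(1/\kappa)$-Lipschitz map to $E$, and a $1$-Lipschitz developing map to $\Hyp^2\subset\Hyp^3$ with holonomy $\rho_X$. We may assume that a base point $y\in Y$ develops to $0$. The map to $E$ gives
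$$d_Y(h_sy,h_ty)\geq\kappa|s-t|-C,$$
so $t\mapsto h_ty$ is a quasi-geodesic, uniformly in $\mu$. By the Morse lemma it stays a bounded distance from the axis of $\gamma$. By (F2), the developing map is isometric on this axis.

It follows that, for every $N$, the points $y_j=\rho_X(h_{jN})0$ satisfy the distance estimates in \eqref{eq:local} with $\Lambda=\kappa N-C'$. Here $C'$ and $\omega$ depend on neither $N$ nor $\mu$. Fix $N$ so large that
$$\kappa':=\kappa-\frac{C'+\omega+C_0+2}{N}$$
exceeds $1$ for a hyperbolic model, or $0$ for a Euclidean one. The elements $h_{jN}^{-1}h_{(j\pm1)N}$ range over a finite set independent of $\mu$. So for every $\rho$ near $\rho_X$, the points $\rho(h_{jN})0$ satisfy \eqref{eq:local} with $\Lambda-1$ and $\omega+1$. The translation length of $\rho(\gamma_\mu)$ is then at least $2\kappa'L(\mu)$, which is \eqref{eq:growth}.

It remains to check nondegeneracy. By \eqref{eq:growth}, every $\rho(\gamma_\mu)$ is loxodromic. Moreover $c_\mu\to\infty$ uniformly near $\rho_X$, so \eqref{eq:p} is non-zero outside a fixed finite set of primes. For the primes in this set, \eqref{eq:p} is positive at $\rho_X$ by (F2), and it remains non-zero nearby.
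\end{proof}

\subsection{Large cone angles}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
The group $\pi_1(\Sigma)$ is free on the boundary loops $\alpha_1,\dots,\alpha_{n-1}$ and $2g$ standard handle generators. A \emph{syllable} of a reduced word is a maximal power of some $\alpha_i$, or a single letter from the handle generators and their inverses.

The path $t\mapsto h_t$ is a uniform quasi-geodesic, so it stays near the axis of $\gamma$ in the Cayley tree. This axis therefore projects to a uniform quasi-geodesic in $E$. A subword $\alpha_i^j$ projects to a bounded set, so its exponent is bounded independently of $\mu$. Thus the cyclically reduced words for the curves $\gamma_\mu$ use only finitely many different syllables, and the word for $\gamma_\mu$ has at least $L(\mu)/C$ of them.

Choose $n-1+4g$ distinct radii of the disk $\Hyp^2$, and mark the point at distance $T$ from $0$ on each. At the $i$-th point, for $i<n$, take the sector of angle $\theta_i$ which contains $0$ and is bisected by the radius. At each other point, take the half-plane which contains $0$ and is bounded by the perpendicular to the radius. For large $T$ these regions have disjoint complements. In their intersection, glue the two sides of each sector by a rotation, and glue the remaining sides in the standard handle pattern, matching the marked points. The result is a complete cone surface of genus $g$ with one flaring end. Its holonomy $\rho_T$ depends analytically on $T$.

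Fix a syllable $\sigma$. The angles are irrational, so as $T\to\infty$ the point $\rho_T(\sigma)0$ tends to the endpoint of the corresponding radius. If $\sigma\sigma'$ are consecutive syllables of a reduced word, then $\sigma^{-1}$ and $\sigma'$ give different endpoints. So for words in a fixed finite set of syllables, the images of $0$ under successive prefixes satisfy \eqref{eq:local}, with $\omega$ bounded and $\Lambda\to\infty$. This gives \eqref{eq:growth} with $\kappa'=2$ for all large $T$.

The same argument shows that any given non-trivial word acts non-trivially for large $T$. By analyticity, the action is faithful for all but countably many $T$. Choose such a $T$, and take it large. For each prime, $A$ and $B$ generate a free group of rank two, so they have no common fixed point. Hence $\rho_T$ is nondegenerate.

Finally, the holonomy of the end is hyperbolic for large $T$. The cone angles are less than $\pi$, so the end is bounded by a simple closed geodesic (see \cite{TWZcone}). Cutting along it gives the required surface.
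\end{proof}

\subsection{Final remarks}

The restriction to non-critical $\alpha$ in Theorem \ref{thm:main} cannot be dropped. On a hyperbolic model surface $a=b=0$, so every $\lambda(\mu)$ vanishes, while $\ell(\alpha)=\pm i\pi/k_\alpha$.

One case considered in \cite{BPT} is not covered here, namely a cusp of infinite grade. The terms ending at such a cusp vanish identically, so convergence does not directly control the corresponding traces. We have also not decided whether convergence is an open condition at every nondegenerate representation without accidental parabolics. Theorem \ref{thm:open} shows that it is at the admissible metrics other than the models.

\end{document}
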